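\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}[1]{{\vert\kern-0.23ex\vert\kern-0.23ex\vert #1\vert\kern-0.23ex\vert\kern-0.23ex\vert}}

\begin{document}

\title{The optimal weak rate of the Euler scheme with fractional noise and irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
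\maketitle

\begin{abstract}
We study SDEs driven by an additive fractional Brownian motion with Hurst parameter $H\neq 1/2$. The drift has regularity $\alpha\in(\frac12-\frac1{2H},1]$, so it may be a H\"older function, a bounded measurable function or a distribution. We show that the Euler scheme, with the drift smoothed when $\alpha<0$, has weak rate $\min(1-H+2\alpha H,1)$, up to a logarithm at $\alpha=1/2$. We also find the rate in total variation. Both exponents are optimal in dimension two and higher.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\Omega,\F,(\F_t)_{t\in\R},\mathbb P)$ be a filtered probability space with a two-sided $d$-dimensional $(\F_t)$-Wiener process $W$, and let $H\in(0,1)\setminus\{1/2\}$. Put $K(t)=c_Ht^{H-1/2}$ for $t>0$ and $K(t)=0$ for $t\le0$. Then
\[
B_t=\int_{-\infty}^t\big(K(t-r)-K(-r)\big)\,dW_r,\qquad t\ge0,
\]
is a fractional Brownian motion, and we choose $c_H>0$ so that $B_1$ is a standard Gaussian vector. On the time interval $[0,1]$ we study the equation
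\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dB_t,\qquad X_0=x_0\in\R^d,
\end{equation}
under the standing assumption
\begin{equation}\label{range}
b\in C^\alpha(\R^d,\R^d),\qquad \frac12-\frac1{2H}<\alpha\le1.
\end{equation}
This is the range in which \eqref{sde} is known to have weak solutions. For negative $\alpha$ the drift is a distribution, and the meaning of the equation is recalled in Definition \ref{def:sol}.

With $\kappa_n(t)=\lfloor nt\rfloor/n$, the Euler scheme is
\begin{equation}\label{scheme}
dX^n_t=b^n(X^n_{\kappa_n(t)})\,dt+dB_t,\qquad X_0^n=x_0,\qquad
b^n:=\begin{cases}b&\text{if }\alpha\ge0,\\ S_nb&\text{if }\alpha<0.\end{cases}
\end{equation}
Here $S_n$ is convolution with $n^{Hd}\varrho(n^H\cdot)$, where $\varrho$ is a fixed real Schwartz function whose Fourier transform has compact support and equals $1$ on the unit ball. Thus $S_n$ smooths at the scale of one noise increment. The question we answer is how fast the law of $X_1^n$ approaches the law of $X_1$.

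\subsection{Literature}

Regularisation by fractional noise goes back to Nualart and Ouknine \cite{NO}. Catellier and Gubinelli \cite{CG} proved that \eqref{sde} is strongly well posed when $\alpha>1-1/(2H)$. Weak solutions exist in the larger range \eqref{range}, see \cite{ART,GG}, and \cite{BLM} for measurable drifts. Their uniqueness in law is due to Butkovsky and Mytnik \cite{BM} for $H\le1/2$. For $H>1/2$ we refer to the recent preprint \cite{WU}.

Most results on the scheme concern the strong error. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtain every order below $(1/2+\alpha H)\wedge1$ when $\alpha\ge0$ and $\alpha>1-1/(2H)$. For $1-1/(2H)<\alpha<0$, Gouden\`ege, Haress and Richard \cite{GHR} obtain every order below $1/(2-2\alpha)$ for a scheme with mollified drift. See also \cite{Mor} for Lipschitz drifts and \cite{Mult} for multiplicative noise.

For Markovian noise much is known about the weak error. In the Brownian case, Bencheikh and Jourdain \cite{BJ} prove order $1/2$ in total variation for bounded drift. Holland \cite{Hol} proves order almost $(1+\alpha)/2$ for $\alpha$-H\"older drift and test functions, allowing multiplicative noise. For additive Brownian or stable noise we mention \cite{FM} on H\"older drifts and \cite{JM,FIM,HW,JM26} on singular ones. These works rely on the Kolmogorov equation or on the transition density of the solution, and neither is available on $\R^d$ when $H\ne1/2$.

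With fractional noise and smooth coefficients, weak rates have been found for rough differential equations \cite{LLT} and for rough volatility models \cite{FSW,BJP}. Weak rates for \eqref{sde} with bounded drift are the subject of the very recent preprint \cite{WB}. We have not been able to compare its statements with ours, and we claim no priority for the upper bound at $\alpha=0$. For H\"older and distributional drifts the optimal weak rate has, to our knowledge, remained open.

\subsection{On the method of proof}

Our plan is taken from Holland \cite{Hol}. As in \cite{TT}, the weak error is written as the integral of the one-step defect of the drift against the gradient of a value function. This is then treated as a quadrature error: it is bounded through the smoothing effect of the noise, together with a Schauder estimate which blows up at the terminal time. Two further ingredients are needed to carry this out for fractional noise.

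The first is a Schauder estimate without the Markov property. Following Viens and Zhang \cite{VZ}, and \cite{BJP} in the context of weak errors, we let the value function depend on a whole forward curve. The noise smooths such a function only partially, and Duhamel's formula bounds $m$ derivatives in terms of $m+2$ derivatives. We close this infinite system by using shorter time intervals for larger $m$.

The second is the choice of conditioning in the quadrature estimate. We condition on the past up to time $r-\tau$ \emph{and} on the increment $W_r-W_{r-\tau}$. The remaining Brownian bridge still moves $B_r$ by $\tau^H$, but it has little influence on the distant future. Its effect on the gradient of the value function is therefore only of order $\tau^{1-H+\alpha H}$. This is where $H\neq1/2$ is used.

We also borrow several known devices. Stochastic sewing is due to L\^e \cite{Le}, and its use for a priori bounds in the range \eqref{range} follows \cite{ART,GG,GHR}. Measuring the drift part of a solution by its distance from a conditional expectation is an idea of Gerencs\'er \cite{Ger}. Freezing it over a short window, in order to integrate out the noise, is familiar from the study of densities \cite{FP,DR,AGRT}.

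\subsection{Notation}

\subsubsection{H\"older spaces and solutions}

Let $\cP_v$ denote convolution with the centred Gaussian density of covariance $vI$. For $\alpha\in(0,1]$, $C^\alpha$ is the space of bounded $\alpha$-H\"older functions, and $C^0$ is the space of bounded Borel functions with the supremum norm. For $\alpha<0$, $C^\alpha$ is the Besov space $B^\alpha_{\infty,\infty}$, with the norm $\|f\|_{C^\alpha}=\sup_{v\in(0,1]}v^{-\alpha/2}\|\cP_vf\|_{C^0}$.

\begin{definition}\label{def:sol}
A solution of \eqref{sde} is a continuous adapted process $X=x_0+B+\psi$, on some probability space as above, with the following property. If $\alpha\ge0$, then $\psi_t=\int_0^tb(X_r)\,dr$. If $\alpha<0$, then for each $t$
\[
\psi^{(l)}_t:=\int_0^tS_lb(X_r)\,dr\longrightarrow\psi_t\quad\text{in probability as }l\to\infty,
\]
and $\|\psi_t-\psi_s\|_{L_2}\le C|t-s|^{1+\alpha H}$ for some finite $C$.
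\end{definition}

The solutions constructed in \cite{ART,GG} have this regularity. Our proofs apply to any solution and do not use uniqueness.

\subsubsection{Test functions and metrics}

For a Borel function $g:\R^d\to\R$ and $\eta\in[0,1]$ we set
\[
\vn{g}_\eta:=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\eta\vee|x-y|}.
\]
This is finite for $g\in C^\eta$ and for every Lipschitz $g$. We write $d_{\rm Wass}(\mu,\nu)$ and $d_{\rm TV}(\mu,\nu)$ for the supremum of $|\int g\,d(\mu-\nu)|$ over $\vn g_1\le1$ and over $\|g\|_{C^0}\le1$ respectively.

\subsubsection{Shorthands}

Throughout,
\[
\delta:=1/n,\qquad \gamma:=1-H+\alpha H,\qquad \alpha^+:=\alpha\vee0,\qquad Y:=x_0+B,\qquad \E^t:=\E(\cdot|\F_t).
\]
Assumption \eqref{range} gives
\begin{equation}\label{gamma}
|\alpha|H<\gamma\le1.
\end{equation}
The part of the noise generated during $[t,s]$ is the path
\[
Z_{t,s}(T):=\int_t^sK(T-r)\,dW_r,\qquad T\ge t.
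\]
We always take continuous versions of such paths. Vectors are identified with constant paths, and paths are restricted to smaller intervals without comment. The $m$-th Fr\'echet derivative of a function of a path is denoted by $D^m$. In proofs, $\lesssim$ hides a constant $N$ which depends only on the parameters allowed in the statement and may change from line to line.

\section{Main Results}

For $\eta\in[0,1]$ define
\begin{equation}\label{rate}
\rho:=1-H+H\big(\alpha+(\alpha\wedge\eta)\big),\qquad
\mathsf r_n:=\begin{cases}n^{-\rho}&\text{if }\rho<1,\\ n^{-1}\log(2n)&\text{if }\rho=1,\\ n^{-1}&\text{if }\rho>1.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $H\in(0,1)\setminus\{1/2\}$ and $\eta\in[0,1]$, and assume \eqref{range}. Let $X$ be a solution of \eqref{sde} and let $X^n$ be the scheme \eqref{scheme}. Then for every $g$ with $\vn g_\eta<\infty$ and every $n\in\mathbb N$,
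\[
|\E g(X_1)-\E g(X_1^n)|\le N\vn g_\eta\,\mathsf r_n,
\]
where $N$ depends only on $d,H,\alpha,\eta,\varrho$ and an upper bound for $\|b\|_{C^\alpha}$.
\end{theorem}

The choices $\eta=1$ and $\eta=0$ give the following bounds for the laws $\mu_{X_1}$ and $\mu_{X_1^n}$.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{main},
\begin{align*}
d_{\rm Wass}(\mu_{X_1},\mu_{X^n_1})&\le Nn^{-((1-H+2\alpha H)\wedge1)}&&\text{if }\alpha\neq1/2,\\
d_{\rm TV}(\mu_{X_1},\mu_{X^n_1})&\le Nn^{-(1-H+2\alpha H)}&&\text{if }\alpha\le0,\\
d_{\rm TV}(\mu_{X_1},\mu_{X^n_1})&\le Nn^{-(1-H+\alpha H)}&&\text{if }0\le\alpha<1.
\end{align*}
In the two excluded cases the bound is $Nn^{-1}\log(2n)$.
\end{corollary}

None of these exponents can be increased.

\begin{theorem}\label{lower}
Let $d\ge2$ and $x_0=0$, and let $H,\alpha,\eta$ be as in Theorem \ref{main}. There are $R,c>0$ such that for all large $n$ one can find smooth $b$ and $g$ with $\|b\|_{C^\alpha}\le R$, $\vn g_\eta\le2$ and
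\[
|\E g(X_1)-\E g(X_1^n)|\ge c\,n^{-(\rho\wedge1)}.
\]
If $\rho<1$, this remains true when $b^n$ in \eqref{scheme} is replaced by $\nu_n*b$, for any sequence of signed measures $\nu_n$ bounded in total variation.
\end{theorem}

\begin{remark}
The exponent $1-H+2\alpha H$ is positive exactly when $\alpha>1/2-1/(2H)$. It exceeds the strong exponent $1/2+\alpha H$ exactly when $\alpha>1-1/(2H)$. Hence the Wasserstein bound has a strictly larger exponent than those implied by \cite{BDG,GHR}, whenever the latter are not already arbitrarily close to one. Order one is reached for all $\alpha>1/2$, whatever the value of $H$.
\end{remark}

\begin{remark}
Theorem \ref{lower} concerns the worst case over a ball of $C^\alpha$: the drift may depend on $n$. We do not claim that the logarithm at $\rho=1$ is necessary.
\end{remark}

\section{Reduction to quadrature estimates}\label{sec:reduction}

We shall compare both $X$ and $X^n$ with the equation whose drift is $\bar b=S_nb$. Call a pair $(\bar b,g)$ \emph{regular} if both functions are smooth, $\bar b$ is bounded, and all derivatives of $\bar b$ and $g$ of positive order are bounded. Fix a regular pair. For $t\in[0,1]$ and $\omega\in C([t,1],\R^d)$ let
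\begin{equation}\label{Gamma}
\Gamma_t(\omega):=g(x(1)),\qquad\text{where}\quad x(T)=\omega(T)+\int_t^T\bar b(x(r))\,dr .
\end{equation}
The value function, and its gradient in the constant directions, are
\[
u(t,\omega):=\E\,\Gamma_t(\omega+Z_{t,1}),\qquad F(t,\omega):=\nabla_zu(t,\omega+z)\big|_{z=0}\in\R^d .
\]
By the standard theory of ODEs, $\Gamma_t$ and $u(t,\cdot)$ have bounded Fr\'echet derivatives of every positive order, uniformly in $t$. The next identity replaces the use of It\^o's formula and the Kolmogorov equation.

\begin{lemma}\label{lem:talay}
Let $0\le t\le t'\le1$. Let $\omega$ be an $\F_t$-measurable continuous path with $\E|\omega(1)|<\infty$, and let $\beta$ be bounded and progressively measurable. Put $\psi_s=\int_t^s\beta_r\,dr$ and $\Theta_s=\omega+\psi_s+Z_{t,s}$. Then
\[
\E u(t',\Theta_{t'})-\E u(t,\omega)=\int_t^{t'}\E\Big[\big(\beta_s-\bar b(\Theta_s(s))\big)\cdot F(s,\Theta_s)\Big]\,ds .
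\]
\end{lemma}

\begin{proof}
Let $\tilde\omega=\omega+Z_{t,1}$ and $V(s,z)=\Gamma_s(\tilde\omega+z)$. The function $V$ is continuously differentiable and is constant along the solutions of $\dot z_s=\bar b(\tilde\omega(s)+z_s)$. Hence $\partial_sV+\bar b(\tilde\omega(s)+z)\cdot\nabla_zV=0$. Since $\tilde\omega(s)+\psi_s=\Theta_s(s)$, the chain rule gives
\[
V(t',\psi_{t'})-V(t,0)=\int_t^{t'}\big(\beta_s-\bar b(\Theta_s(s))\big)\cdot\nabla_zV(s,\psi_s)\,ds.
\]
On $[s,1]$ we have $\tilde\omega+\psi_s=\Theta_s+Z_{s,1}$, where $\Theta_s$ is $\F_s$-measurable and $Z_{s,1}$ is independent of $\F_s$. Therefore $\E^sV(s,\psi_s)=u(s,\Theta_s)$ and $\E^s\nabla_zV(s,\psi_s)=F(s,\Theta_s)$. Taking expectations proves the claim.
\end{proof}

Take $t=0$, $t'=1$ and $\omega=\E^0Y$, where $\E^rY$ is the path $T\mapsto\E^rY_T$. We obtain
\begin{equation}\label{talay}
\E g(Y_1+\psi_1)-\E u(0,\E^0Y)=\int_0^1\E\big[(\beta_r-\bar b(Y_r+\psi_r))\cdot G^\psi_r\big]\,dr,
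\qquad G_r^\psi:=F(r,\E^rY+\psi_r).
\end{equation}
Write $X^n=Y+\psi^n$. For $\alpha\ge0$, applying \eqref{talay} to $X^n$ and to $X$ shows that the weak error is the difference of
\[
\int_0^1\E\big[(b^n(X^n_{\kappa_n(r)})-\bar b(X^n_r))\cdot G^{\psi^n}_r\big]\,dr
\qquad\text{and}\qquad
\int_0^1\E\big[(b-\bar b)(X_r)\cdot G^\psi_r\big]\,dr .
\]
For $\alpha<0$ the second expression needs an approximation. After the preparations in Sections \ref{sec:useful} and \ref{sec:sewing}, we estimate $F$ in Section \ref{sec:schauder} and bound the two integrals in Section \ref{sec:quad}. The theorems are proved in Section \ref{sec:proof}.

\section{Some useful estimates}\label{sec:useful}

We use three standard consequences of heat kernel bounds and Littlewood--Paley theory (see \cite{BCD}). For $a\le1$, $v\in(0,1]$ and integers $j\ge0$,
\begin{align}
\|\nabla^j\cP_vf\|_{C^0}&\lesssim v^{(a-j)/2}\|f\|_{C^a}&&\text{if }j\ge a,\label{heat}\\
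\|S_nf\|_{C^\alpha}\lesssim\|f\|_{C^\alpha},\qquad\|\nabla^jS_nf\|_{C^0}&\lesssim\delta^{(\alpha-j)H}\|f\|_{C^\alpha}&&\text{if }j\ge\alpha,\label{low}\\
\|f-S_nf\|_{C^a}&\lesssim\delta^{(\alpha-a)H}\|f\|_{C^\alpha}&&\text{if }a\le\alpha\wedge0.\label{high}
\end{align}

Next we describe the directions in which functions of a path will be differentiated. Let $\V_s$ be the set of paths $y:[s,\infty)\to\R^d$ of the form
\[
y(T)=y(s)+\int_{(s,\infty)}(T\wedge T'-s)\,\mu(dT'),\qquad
\langle y\rangle_s:=\int_{(s,\infty)}(T'-s)^{1-H}\,|\mu|(dT')<\infty,
\]
with $\mu$ a finite vector measure. In other words, $y''=-\mu$ and $y'$ vanishes at infinity. For $t<s$ put
\[
\|y\|_{t,s}:=(s-t)^{-H}|y(s)|+\langle y\rangle_s .
\]
A constant path $z$ has $\|z\|_{t,s}=(s-t)^{-H}|z|$. A path in $\V_t$ restricts to a path in $\V_s$, and the inequality $p\wedge q\le p^Hq^{1-H}$ shows that
\begin{equation}\label{restrict}
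\|y\|_{t,s}\le2\langle y\rangle_t\qquad\text{if }y\in\V_t\text{ and }y(t)=0 .
\end{equation}
In the following two lemmas the constants depend only on $d$ and $H$.

\begin{lemma}[Cameron--Martin bounds]\label{lem:CM}
Let $0\le t<s<1$ and $m\ge1$, and let $y_1,\dots,y_m\in\V_s$ satisfy $\|y_i\|_{t,s}\le1$. Let $\Phi$ be a function on $C([s,1],\R^d)$ with bounded derivatives of all positive orders.
\begin{enumerate}[(i)]
\item If $\Psi(\omega)=\E\Phi(\omega+Z_{t,1})$, then for every constant $c$
\[
|D^m\Psi(\omega)[y_1,\dots,y_m]|\le N^mm!\,\|\Phi(\omega+Z_{t,1})-c\|_{L_2}.
\]
This also holds for $t=s$, provided that $y_i(s)=0$ and $\langle y_i\rangle_s\le1$.
\item Suppose that $\Phi$ is bounded and $\R^d$-valued, and that $f:\R^d\to\R^d$ is bounded together with all its derivatives. Let $\Psi(\omega)=\E[f(\omega(s)+Z_{t,s}(s))\cdot\Phi(\omega+Z_{t,s})]$. Then $D^m\Psi(\omega)[y_1,\dots,y_m]$ is a sum of $2^m$ terms of the form
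\[
\E\Big[f\big(\omega(s)+Z_{t,s}(s)\big)\cdot D^j\Phi(\omega+Z_{t,s})[\tilde y_1,\dots,\tilde y_j]\;I\Big],\qquad 0\le j\le m.
\]
Here the $\tilde y_i\in\V_s$ are deterministic, with $\tilde y_i(s)=0$ and $\langle\tilde y_i\rangle_s\le N$, and $I$ is an $\F_{(t+s)/2}$-measurable random variable with $\|I\|_{L_2}\le N^mm!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=s-t$. By the Cameron--Martin theorem, shifting $dW$ by $w\,dr$, with $w=\sum_i\eps_iw_i$, has the same effect on an expectation as inserting the density $\exp(\int w\,dW-\frac12\|w\|_{L_2}^2)$. The derivative $\partial_{\eps_1}\cdots\partial_{\eps_m}$ of this density at zero is a multiple Wiener integral. It has mean zero and $L_2$-norm at most $\sqrt{m!}\prod_i\|w_i\|_{L_2}$.

(i) The convolution of $K$ with $\theta_+^{1/2-H}$ is a positive multiple of $\theta_+$. So for $\tau>0$ the function $\theta\mapsto\theta\wedge\tau$ on $[0,\infty)$ is the convolution of $K$ with a constant multiple of
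\[
\theta_+^{1/2-H}-(\theta-\tau)_+^{1/2-H}.
\]
By scaling, the last function has $L_2$-norm $N\tau^{1-H}$, with $N<\infty$. On $[s,\infty)$ we have
\[
y_i(T)=y_i(s)\,\frac{(T-t)\wedge h}{h}+\int_{(s,\infty)}(T-s)\wedge(T'-s)\,\mu_i(dT').
\]
By Minkowski's inequality, $y_i(T)=\int_t^TK(T-r)w_i(r)\,dr$ for $T\ge s$, where $\|w_i\|_{L_2}\lesssim\|y_i\|_{t,s}$. A shift of $\omega$ by $y_i$ is thus a shift of $dW$ by $w_i\,dr$, and the bound follows. When $t=s$ the first term of $y_i$ is absent.

(ii) Let $w$ be the multiple of $\mathbf 1_{[t,t+h/2]}$ for which $e(T):=\int K(T-r)w(r)\,dr$ satisfies $e(s)=1$. Then $\|w\|_{L_2}\lesssim h^{-H}$. Moreover $|e''(s+\theta)|\lesssim h^{1/2-H}(h+\theta)^{H-5/2}$, which gives $\langle e\rangle_s\lesssim h^{-H}$. Split $y_i=y_i(s)e+\tilde y_i$. The first part is a shift of $dW$ by $y_i(s)w\,dr$, and we move it into the density. The second part vanishes at $s$, so it does not change the argument of $f$. The Leibniz rule now gives the stated sum.
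\end{proof}

We turn to the conditioning described in the introduction. For $\tau>0$ let
\begin{align*}
\G_{r,\tau}&:=\F_{r-\tau}\vee\sigma(W_r-W_{r-\tau}),\\
k_{r,\tau}(T)&:=\int_{r-\tau}^r\Big(K(T-s)-\frac1\tau\int_{r-\tau}^rK(T-s')\,ds'\Big)\,dW_s .
\end{align*}
The $\sigma$-algebras $\G_{r,\tau}$ grow as $\tau$ decreases. The path $k_{r,\tau}$ is independent of $\G_{r,\tau}$, and $Z_{r-\tau,r}-k_{r,\tau}$ is $\G_{r,\tau}$-measurable.

\begin{lemma}[Estimates on the bridge]\label{lem:bridge}
Write $k=k_{r,\tau}$.
\begin{enumerate}[(i)]
\item Let $0<\tau\le r\le1$ and $t\in[r-\tau/2,r]$. Then $m_t:=Y_t-k(t)$ is $\G_{r,\tau}$-measurable, $k(t)$ has covariance $v_tI$, and
\[
\tau^{2H}\lesssim v_t\le\tau^{2H},\qquad|v_r-v_t|\lesssim(r-t)\tau^{2H-1},\qquad\|m_r-m_t\|_{L_2}\lesssim(r-t)\tau^{H-1}.
\]
\item Almost surely $k\in\V_s$ for all $s>r$. For all $h>0$,
\[
\|k(r+h)\|_{L_2}\lesssim\tau h^{H-1},\qquad\big\|\,\|k\|_{r,r+h}\big\|_{L_2}\lesssim(\tau/h)^H\wedge(\tau/h)^{3/2}.
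\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $L=t-r+\tau\in[\tau/2,\tau]$ we have
\begin{align*}
v_t&=c_H^2\Big(\frac{L^{2H}}{2H}-\frac{L^{2H+1}}{(H+1/2)^2\,\tau}\Big),\\
m_t&=x_0+\int_{-\infty}^{r-\tau}\big(K(t-s)-K(-s)\big)\,dW_s+\frac{c_HL^{H+1/2}}{(H+1/2)\,\tau}\,(W_r-W_{r-\tau}).
\end{align*}
The lower bound on $v_t$ follows from $L\le\tau$ and $(H+1/2)^2-2H=(H-1/2)^2>0$. The upper bound holds because $v_t$ is a conditional variance of a component of $B_t-B_{r-\tau}$. The other two bounds follow by differentiating in $t$, using $\int_{\tau/2}^\infty|K'|^2\lesssim\tau^{2H-2}$.

(ii) The path $k$ is smooth on $(r,\infty)$, and $k'$ vanishes at infinity. The integrand defining $k^{(j)}(r+\theta)$ is bounded by $N\tau\theta^{H-3/2-j}$, so
\[
\|k^{(j)}(r+\theta)\|_{L_2}\lesssim\tau^{3/2}\theta^{H-3/2-j},\qquad j=0,1,2 .
\]
For $\theta\le\tau$ we use instead that subtracting the mean does not increase the $L_2$-norm. This gives $\|k(r+\theta)\|_{L_2}\lesssim\tau^H$ and $\|k''(r+\theta)\|_{L_2}\lesssim\theta^{H-2}$. The first claim follows. For the second, note that $\langle k\rangle_{r+h}\le\int_h^\infty\theta^{1-H}|k''(r+\theta)|\,d\theta$. The $L_2$-norm of this integral is at most $N(\tau/h)^{3/2}$ if $h\ge\tau$, and at most $N(1+\log(\tau/h))\lesssim(\tau/h)^H$ if $h\le\tau$.
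\end{proof}

\section{Sewing}\label{sec:sewing}

In this section we bound the drift parts of our processes. For $\alpha<0$ we need the following case of L\^e's lemma \cite[Theorem 2.1]{Le}.

\begin{lemma}[Stochastic sewing lemma]\label{lem:ssl}
Let $A_{s,t}$, for $S\le s\le t\le T$, be $\F_t$-measurable random vectors. Assume that there are $\eps_1,\eps_2>0$ and $C_1,C_2$ such that, whenever $s\le s'\le t$,
\[
\|A_{s,t}\|_{L_2}\le C_1|t-s|^{1/2+\eps_1},\qquad\|\E^s(A_{s,t}-A_{s,s'}-A_{s',t})\|_{L_2}\le C_2|t-s|^{1+\eps_2}.
\]
Then the sums $\sum_iA_{t_i,t_{i+1}}$ over partitions of $[S,T]$ converge in $L_2$ as the mesh tends to zero. The limit has norm at most $NC_1|T-S|^{1/2+\eps_1}+NC_2|T-S|^{1+\eps_2}$, with $N=N(d,\eps_1,\eps_2)$.
\end{lemma}

\begin{lemma}\label{lem:apriori}
The following bounds hold with constants depending only on $d,H,\alpha,\varrho$ and an upper bound for the $C^\alpha$-norm of the drift.
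\begin{enumerate}[(i)]
\item Let $\phi$ be the drift part $\psi$ of a solution, the drift part $\psi^n$ of the scheme, or, if $\alpha<0$, one of the processes $\psi^{(l)}$. Then
\begin{equation}\label{condreg}
\|\phi_t-\E^s\phi_t\|_{L_2}\le N|t-s|^{1+\alpha H},\qquad0\le s\le t\le1 .
\end{equation}
\item Let $\bar b$ be smooth and bounded with bounded derivatives, let $t_0\in[0,1]$, and let $\omega$ be an $\F_{t_0}$-measurable continuous path. If $\phi_t=\int_{t_0}^t\bar b(\omega(r)+Z_{t_0,1}(r)+\phi_r)\,dr$, then $\|\phi_1\|_{L_2}\le N(1-t_0)^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi=\kappa_n$ for the scheme, and let $\pi$ be the identity otherwise.

Suppose first that $\alpha\ge0$. Then (ii) is immediate. In (i), the integrand $b(Y_{\pi(r)}+\phi_{\pi(r)})$ is $\F_s$-measurable if $\pi(r)\le s$. If $s<\pi(r)\le t$, it differs from the $\F_s$-measurable variable $b(\E^sY_{\pi(r)}+\phi_s)$ by at most $N|t-s|^{\alpha H}$ in $L_2$. Integrating over $r\in[s,t]$ gives \eqref{condreg}.

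Now let $\alpha<0$. Write $\tilde Y=Y$ in case (i) and $\tilde Y=\omega+Z_{t_0,1}$ in case (ii). For an adapted continuous process $\zeta$ put
\[
[\zeta]_h:=\sup_{0<t-s\le h}|t-s|^{-1-\alpha H}\|\zeta_t-\zeta_s\|_{L_2}.
\]
Let $f$ be $S_nb$, $S_lb$ or $\bar b$, according to the case. For $\F_s$-measurable $z$ and $r>s$,
\begin{equation}\label{lnd}
|\E^s\nabla^jf(\tilde Y_{\pi(r)}+z)|\lesssim(r-s)^{(\alpha-j)H},\qquad j=0,1 .
\end{equation}
Indeed, if $\pi(r)-s\ge(r-s)/2$, then given $\F_s$ the vector $\tilde Y_{\pi(r)}$ is Gaussian with variance comparable to $(r-s)^{2H}$, and \eqref{heat} applies. Otherwise $\pi=\kappa_n$ and $r-s\le2\delta$, and \eqref{low} applies.

Suppose that $[\zeta]_h<\infty$. On an interval of length at most $h$ define
\[
A_{s,t}:=\int_s^t\E^sf(\tilde Y_{\pi(r)}+\zeta_{s\wedge\pi(r)})\,dr .
\]
By \eqref{lnd} we have $|A_{s,t}|\lesssim|t-s|^{1+\alpha H}$. Moreover
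\[
\E^s(A_{s,t}-A_{s,s'}-A_{s',t})=\E^s\int_{s'}^t\E^{s'}\big[f(\tilde Y_{\pi(r)}+\zeta_{s\wedge\pi(r)})-f(\tilde Y_{\pi(r)}+\zeta_{s'\wedge\pi(r)})\big]\,dr,
\]
which by \eqref{lnd} has norm at most $N[\zeta]_h|t-s|^{1+\alpha H+\gamma}$. By \eqref{range} and \eqref{gamma}, $1+\alpha H>1/2$ and $\alpha H+\gamma>0$, so Lemma \ref{lem:ssl} applies.

The limit of the Riemann sums is $\int f(\tilde Y_{\pi(r)}+\zeta_{\pi(r)})\,dr$. To see this, note that removing the conditional expectations changes the sum by orthogonal terms of size $O(t_{i+1}-t_i)$, and that $f$ is Lipschitz. We conclude that
\begin{equation}\label{buckle}
\Big[\int^\cdot f(\tilde Y_{\pi(r)}+\zeta_{\pi(r)})\,dr\Big]_h\le N(1+h^\gamma[\zeta]_h).
\end{equation}

For the scheme and in case (ii), take $\zeta=\phi$. Then $[\phi]_h<\infty$ because $f$ is bounded, and \eqref{buckle} reads $[\phi]_h\le N(1+h^\gamma[\phi]_h)$. For a solution, take $\zeta=\psi$, for which $[\psi]_h<\infty$ by definition. Letting $l\to\infty$ and using Fatou's lemma gives the same inequality for $\psi$. Choosing $h$ with $Nh^\gamma\le1/2$ and using the triangle inequality, we get $[\phi]_1\lesssim1$ in these three cases. Then \eqref{buckle} gives $[\psi^{(l)}]_1\lesssim1$ as well. Claim (i) follows from $\|\phi_t-\E^s\phi_t\|_{L_2}\le\|\phi_t-\phi_s\|_{L_2}$, and claim (ii) from $1+\alpha H>H$.
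\end{proof}

\section{A Schauder-type estimate}\label{sec:schauder}

We now bound $F$ in terms of $\|\bar b\|_{C^\alpha}$ and $\vn g_\eta$ only. Let $\chi(x):=x\wedge x^{\alpha^+}$ for $x\ge0$, so that $\chi(x)=x\wedge1$ when $\alpha\le0$.

\begin{lemma}\label{lem:schauder}
Let $(\bar b,g)$ be regular, with $\|\bar b\|_{C^\alpha}\le R$ and $\vn g_\eta\le1$. Let $t\in[0,1)$ and $\ell=1-t$. Let $\omega$ and $k$ be continuous paths starting at time $t$, with $k\in\V_s$ for every $s>t$. Then
\begin{align*}
|F(t,\omega)|&\le N\ell^{(\eta-1)H},\\
|F(t,\omega+k)-F(t,\omega)|&\le N\ell^{(\eta-1)H}\Big(\chi\big(\|k\|_{t,t+\ell/2}\big)+\int_0^{\ell/2}h^{\gamma-1}\chi\big(\|k\|_{t,t+h}\big)\,dh\Big),
\end{align*}
where $N$ depends only on $d,H,\alpha,\eta,R$.
\end{lemma}

\begin{proof}
The constants $N$ in this proof do not depend on the order $m$ of differentiation.

\emph{Step 1: a family of norms.} For a smooth function $\Phi$ on $C([t,1],\R^d)$ let $|\Phi|_{t,m}$ be the supremum of $|D^j\Phi(\omega)[y_1,\dots,y_j]|$ over $0\le j\le m$, all $\omega$, and all $y_i\in\V_t$ with $y_i(t)=0$ and $\langle y_i\rangle_t\le1$. Using \eqref{gamma}, fix $\gamma'\in(|\alpha|H,\gamma)$ and define
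\[
A_m:=\sup_{t\in[0,1)}\ell^{(1-\eta)H}\Big(|F(t,\cdot)|_{t,m}+\sup_{0<\tau\le\ell}(\ell/\tau)^{\gamma'}\big\|\,|F(t,\cdot+k_{t,\tau})-F(t,\cdot)|_{t,m}\big\|_{L_2}\Big).
\]
We claim that
\begin{equation}\label{crude}
A_m\le CN^mm!,
\end{equation}
where $C$ may depend on the derivatives of $\bar b$ and $g$, but not on $m$.

We have $F(t,\omega)=\E\Phi(\omega+Z_{t,1})$ with $\Phi(\omega)=\nabla_z\Gamma_t(\omega+z)|_{z=0}$. Gronwall's lemma, applied to \eqref{Gamma} and to its linearisation, gives $|\Phi|\le C$ and
\[
|\Phi(\omega+k)-\Phi(\omega)|\le C\Big(|k(1)|+\int_t^1|k(r)|\,dr\Big).
\]
For $k=k_{t,\tau}$ the bracket has $L_2$-norm at most $N\tau/\ell$, by Lemma \ref{lem:bridge}(ii). Now \eqref{crude} follows from the case $t=s$ of Lemma \ref{lem:CM}(i), applied to $\Phi$ and to $\Phi(\cdot+k)-\Phi$ with $k$ fixed.

\emph{Step 2: Duhamel's formula.} Fix $t$, a path $\omega_0$ and $\theta\in(0,1/2]$, and put $t'=t+\theta\ell$. Let $\beta_s=\bar b(\omega_0(s))$ if $\alpha\ge0$ and $\beta_s=0$ if $\alpha<0$, and let $\psi_s=\int_t^s\beta_r\,dr$. By Lemma \ref{lem:talay}, for every deterministic $\omega$,
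\begin{equation}\label{duhamel}
u(t,\omega)=U(\omega)+\int_t^{t'}U_s(\omega)\,ds,
\end{equation}
where, with $\Theta_s=\omega+\psi_s+Z_{t,s}$,
\[
U(\omega)=\E\,\Gamma_{t'}(\omega+\psi_{t'}+Z_{t,1}),\qquad U_s(\omega)=\E\big[(\bar b(\Theta_s(s))-\beta_s)\cdot F(s,\Theta_s)\big].
\]
Write $h=s-t$. We show that for $m\ge1$, and for directions in $\V_{t'}$ and $\V_s$ respectively,
\begin{align}
|D^mU(\omega)[y_1,\dots,y_m]|&\le N^mm!\,\ell^{\eta H}\prod_i\|y_i\|_{t,t'},\label{Ubound}\\
|D^mU_s(\omega)[y_1,\dots,y_m]|&\le N^mm!\,A_m\,\ell^{(\eta-1)H}h^{\alpha H}\Big(1+\frac{|\omega(s)-\omega_0(s)|}{h^H}\Big)^{\alpha^+}\prod_i\|y_i\|_{t,s}.\label{Usbound}
\end{align}

The random variable in the definition of $U$ equals $g(\omega(1)+\psi_{t'}+Z_{t,1}(1)+\phi_1)$, where $\phi$ is as in Lemma \ref{lem:apriori}(ii) with $t_0=t'$. Each of the last three summands has $L_2$-norm at most $N\ell^H$. So \eqref{Ubound} is Lemma \ref{lem:CM}(i) with $c=g(\omega(1))$.

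For \eqref{Usbound} we use Lemma \ref{lem:CM}(ii) with $f=\bar b-\beta_s$. After normalising the directions, we have to bound
\[
Q:=\E\big[f(\Theta_s(s))\cdot\Lambda(\Theta_s)\,I\big],\qquad\Lambda:=D^jF(s,\cdot)[\tilde y_1,\dots,\tilde y_j].
\]
Here $j\le m$, $\tilde y_i(s)=0$, $\langle\tilde y_i\rangle_s\le1$, and $I$ is $\F_{s-h/2}$-measurable with $\|I\|_{L_2}\le1$. Since $\ell/2\le1-s\le\ell$, we have $|\Lambda|\lesssim A_m\ell^{(\eta-1)H}$. If $\alpha\ge0$, it is enough to combine this with
\[
\|f(\Theta_s(s))\|_{L_2}\lesssim\big(h^H+|\omega(s)-\omega_0(s)|\big)^\alpha .
\]
If $\alpha<0$, let $\tau_i=2^{-i-1}h$ and $\Lambda_i=\Lambda(\Theta_s-k_{s,\tau_i})$ for $i\ge0$. Both $I$ and $\Lambda_i$ are $\G_{s,\tau_i}$-measurable. By the definition of $A_m$ and $h\le1-s$,
\[
\|\Lambda(\Theta_s)-\Lambda_i\|_{L_2}\lesssim A_m\ell^{(\eta-1)H}2^{-i\gamma'}.
\]
By Lemma \ref{lem:bridge}(i) and \eqref{heat}, $|\E(f(\Theta_s(s))|\G_{s,\tau_i})|\lesssim\tau_i^{\alpha H}$. We write $\Lambda(\Theta_s)=\Lambda_0+\sum_{i\ge1}(\Lambda_i-\Lambda_{i-1})$ and condition the $i$-th term of $Q$ on $\G_{s,\tau_i}$. This gives
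\[
|Q|\lesssim A_m\ell^{(\eta-1)H}\sum_{i\ge0}\tau_i^{\alpha H}2^{-i\gamma'}\lesssim A_m\ell^{(\eta-1)H}h^{\alpha H},
\]
because $\gamma'+\alpha H>0$. Thus \eqref{Usbound} holds.

\emph{Step 3: a recursive inequality.} Differentiate \eqref{duhamel} once in a constant unit direction, and at most $m$ times in directions allowed in $|\cdot|_{t,m}$. In \eqref{Ubound} and \eqref{Usbound} the constant direction contributes $(\theta\ell)^{-H}$ and $h^{-H}$ respectively. By \eqref{restrict}, each other direction contributes at most $2$. We evaluate at $\omega=\omega_0$, which was arbitrary, and use $\alpha H-H=\gamma-1$. With $C_m=N^{m+2}(m+2)!$ we get
\begin{equation}\label{rec1}
|F(t,\cdot)|_{t,m}\le C_m\ell^{(\eta-1)H}\big(\theta^{-H}+\theta^\gamma A_{m+2}\big).
\end{equation}

Next we compare the values at $\omega_0+k$ and at $\omega_0$. For each of $U$ and $U_s$ we can either bound the two values separately, or take one more derivative in the direction $k$ along the segment between them. On that segment $h^{-H}|\omega(s)-\omega_0(s)|\le\|k\|_{t,s}$. Since $(1+x)^{\alpha^+}(1\wedge x)\le2\chi(x)$, the better of the two bounds gives
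\begin{multline}\label{rec2}
|F(t,\cdot+k)-F(t,\cdot)|_{t,m}\\
\le C_m\ell^{(\eta-1)H}\Big(\theta^{-H}\chi\big(\|k\|_{t,t+\theta\ell}\big)+A_{m+2}\int_0^{\theta\ell}h^{\gamma-1}\chi\big(\|k\|_{t,t+h}\big)\,dh\Big).
\end{multline}

For a nonnegative random variable $\xi$ we have $\|\chi(\xi)\|_{L_2}\le\chi(\|\xi\|_{L_2})$. As $\alpha^+H\le\gamma'\le3/2$, Lemma \ref{lem:bridge}(ii) therefore gives $\|\chi(\|k_{t,\tau}\|_{t,t+h})\|_{L_2}\lesssim(\tau/h)^{\gamma'}$ for all $h>0$. We insert this in \eqref{rec2} and add \eqref{rec1}. After increasing $N$, the result is
\begin{equation}\label{rec}
A_m\le C_m\big(\theta^{-2}+\theta^{\gamma-\gamma'}A_{m+2}\big)\qquad\text{for all }m\ge0,\ \theta\in(0,1/2].
\end{equation}

\emph{Step 4: iteration.} In \eqref{rec} choose $\theta=\theta_m:=\frac12\wedge(C_me^m)^{-1/(\gamma-\gamma')}$. Then $A_m\le C_m\theta_m^{-2}+e^{-m}A_{m+2}$, and so for every $J\ge1$
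\[
A_2\le\sum_{i=1}^Je^{-i(i-1)}C_{2i}\theta_{2i}^{-2}+e^{-J(J+1)}A_{2J+2}.
\]
The last term tends to zero by \eqref{crude}. The sum is bounded by a constant $N$, since $C_{2i}\theta_{2i}^{-2}\le\exp(Ni\log(i+1))$. Hence $A_2\le N$. The two claims are now \eqref{rec1} and \eqref{rec2} with $m=0$ and $\theta=1/2$.
\end{proof}

\section{Quadrature estimates}\label{sec:quad}

In this section $\bar b=S_nb$, the pair $(\bar b,g)$ is regular, and $\vn g_\eta\le1$. By \eqref{low}, Lemma \ref{lem:schauder} applies uniformly in $n$. Constants have the same dependence as in Theorem \ref{main}. For $r\in(0,1)$ and $\tau>0$ put
\[
M_r(\tau):=(1-r)^{(\eta-1)H}\Big(\tau^\gamma+\Big(1\wedge\frac\tau{1-r}\Big)^{3/2}+\mathbf 1_{r\le2\tau}\Big).
\]
This is nondecreasing in $\tau$, and for $\tau\le4$
\begin{equation}\label{intM}
\int_0^1M_r(\tau)\,dr\lesssim\tau^\gamma+\tau^{1-H+\eta H}+\tau\lesssim\tau^{\rho-\alpha H}.
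\end{equation}
We first show that the weight in \eqref{talay} hardly depends on the bridge.

\begin{lemma}\label{lem:G}
Let $\phi$ be one of the processes in Lemma \ref{lem:apriori}(i). Then for $0<\tau\le r<1$,
\[
|G_r^\phi|\le N(1-r)^{(\eta-1)H},\qquad\|G^\phi_r-\E(G_r^\phi|\G_{r,\tau})\|_{L_2}\le NM_r(\tau).
\]
\end{lemma}

\begin{proof}
The first bound is contained in Lemma \ref{lem:schauder}, and it implies the second when $\tau>(1-r)/2$. Let $\tau\le(1-r)/2$ and write
\[
\E^rY+\phi_r=\omega+k,\qquad k:=k_{r,\tau}+(\phi_r-\E^{r-\tau}\phi_r).
\]
The path $\omega$ is $\G_{r,\tau}$-measurable, so it suffices to bound $\|F(r,\omega+k)-F(r,\omega)\|_{L_2}$. By \eqref{condreg}, the constant part of $k$ has norm at most $N\tau^{\gamma+H}$. Together with Lemma \ref{lem:bridge}(ii) this gives
\[
\big\|\chi(\|k\|_{r,r+h})\big\|_{L_2}\lesssim
\begin{cases}(\tau/h)^{\alpha^+H}&\text{if }h\le\tau,\\ (\tau/h)^{3/2}+\tau^\gamma&\text{if }h\ge\tau.\end{cases}
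\]
Since $\alpha^+H<\gamma\le1$, the integral of the right-hand side against $h^{\gamma-1}\,dh$ over $(0,1)$ is at most $N\tau^\gamma$. The claim follows from Lemma \ref{lem:schauder} and Minkowski's inequality.
\end{proof}

The next lemma is the main estimate on the scheme.

\begin{lemma}\label{lem:quadscheme}
For all $n\in\mathbb N$,
\[
\int_0^1\Big|\E\big[(b^n(X^n_{\kappa_n(r)})-\bar b(X^n_r))\cdot G^{\psi^n}_r\big]\Big|\,dr\le N\mathsf r_n .
\]
\end{lemma}

\begin{proof}
By \eqref{low}, both $b^n$ and $\bar b$ are bounded by $N\delta^{(\alpha\wedge0)H}$. So the interval $[0,\delta]$ contributes at most $N\delta^{1+(\alpha\wedge0)H}\lesssim\mathsf r_n$.

Fix $r\in[\delta,1)$. Write $\kappa=\kappa_n(r)$, $G=G_r^{\psi^n}$ and
\[
\Xi(y,z):=b^n(Y_\kappa+y)-\bar b(Y_r+y+z),\qquad z_*:=\psi^n_r-\psi^n_\kappa=(r-\kappa)b^n(X^n_\kappa).
\]
We have to bound $T:=\E[\Xi(\psi_\kappa^n,z_*)\cdot G]$. Let $\tau_j=2^j(r-\kappa+\delta)\in[2^j\delta,2^{j+1}\delta)$, and let $J\ge0$ be the last index with $\tau_J\le r$. For $0\le j\le J$ define the $\G_{r,\tau_j}$-measurable variables
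\[
G_j:=\E(G|\G_{r,\tau_j}),\qquad y_j:=\E^{r-\tau_j}\psi^n_\kappa,\qquad
z_j:=\begin{cases}\E^{r-\tau_j}z_*&\text{if }\alpha>0,\\0&\text{if }\alpha\le0,\end{cases}
\]
and put $T_j:=\E[\Xi(y_j,z_j)\cdot G_j]$. Note that $y_0=\psi_\kappa^n$, because $\psi^n_\kappa$ is $\F_{\kappa-\delta}$-measurable and $r-\tau_0=\kappa-\delta$. We have
\begin{equation}\label{yz}
\begin{gathered}
\|y_j-y_{j+1}\|_{L_2}\lesssim\tau_j^{1+\alpha H},\qquad|z_j|\lesssim\delta,\\
\|z_*-z_0\|_{L_2}\lesssim\delta^{1+\alpha H},\qquad\|z_j-z_{j+1}\|_{L_2}\lesssim\delta\tau_j^{\alpha H}.
\end{gathered}
\end{equation}
The bound on $y_j$ is \eqref{condreg}. For $\alpha>0$ the bounds on $z_j$ follow from $b\in C^\alpha$ and $\|X^n_\kappa-\E^{r-\tau_j}X_\kappa^n\|_{L_2}\lesssim\tau_j^H$. For $\alpha\le0$ they follow from $\|b^n\|_{C^0}\lesssim\delta^{\alpha H}$.

\emph{The finest scale.} By \eqref{low} and \eqref{high}, $\|\nabla\bar b\|_{C^0}\lesssim\delta^{(\alpha-1)H}$ and $\|b^n-\bar b\|_{C^0}\lesssim\delta^{\alpha H}$; recall that $b^n=\bar b$ when $\alpha<0$. As $|z_*|\lesssim\delta^H$, it follows that $\|\Xi(y_0,z_*)\|_{L_2}\lesssim\delta^{\alpha H}$. We replace first $G$ by $G_0$ and then $z_*$ by $z_0$. By Lemma \ref{lem:G} and \eqref{yz},
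\begin{equation}\label{finest}
|T-T_0|\lesssim\delta^{\alpha H}M_r(\tau_0)+\delta^{(\alpha-1)H}\delta^{1+\alpha H}(1-r)^{(\eta-1)H}\lesssim\delta^{\alpha H}M_r(\tau_0).
\end{equation}

\emph{The intermediate scales.} Let $\tau=\tau_j$. Since $r-\kappa\le\tau/2$, Lemma \ref{lem:bridge}(i) applies at both times $\kappa$ and $r$. In its notation,
\begin{align*}
\Lambda_j(y,z)&:=\E(\Xi(y,z)|\G_{r,\tau})\\
&\phantom{:}=\cP_{v_\kappa}(b^n-\bar b)(m_\kappa+y)+\big(\cP_{v_\kappa}\bar b(m_\kappa+y)-\cP_{v_r}\bar b(m_r+y+z)\big).
\end{align*}
Put $\xi_j=1+\delta^{-1}\tau^{1-H}|m_r-m_\kappa|$, so that $\|\xi_j\|_{L_2}\lesssim1$. Let $i\in\{0,1\}$ and $|z|\lesssim\delta$. By \eqref{high} and \eqref{heat} with $a=\alpha-1/H$, the $i$-th derivative in $y$ of the first term is at most $N\delta\tau^{(\alpha-i)H-1}$. By \eqref{heat} and $\partial_v\cP_v=\frac12\Delta\cP_v$, that of the second term is at most
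\[
N|v_r-v_\kappa|\,\tau^{(\alpha-i-2)H}+N(|m_r-m_\kappa|+|z|)\,\tau^{(\alpha-i-1)H}.
\]
Therefore, uniformly in $y$ and in $|z|\lesssim\delta$,
\begin{equation}\label{Lambda}
|\Lambda_j|\lesssim\xi_j\,\delta\tau_j^{\alpha H-1},\qquad|\nabla_y\Lambda_j|\lesssim\xi_j\,\delta\tau_j^{(\alpha-1)H-1},\qquad|\nabla_z\Lambda_j|\lesssim\tau_j^{(\alpha-1)H}.
\end{equation}
For $j<J$ the variables with indices $j$ and $j+1$ are all $\G_{r,\tau_j}$-measurable, so
\[
T_j-T_{j+1}=\E\big[\Lambda_j(y_j,z_j)\cdot(G_j-G_{j+1})\big]+\E\big[(\Lambda_j(y_j,z_j)-\Lambda_j(y_{j+1},z_{j+1}))\cdot G_{j+1}\big].
\]
By \eqref{yz}, \eqref{Lambda}, Lemma \ref{lem:G} and the Cauchy--Schwarz inequality,
\begin{equation}\label{middle}
|T_j-T_{j+1}|\lesssim\delta\tau_j^{\alpha H-1}M_r(2\tau_j)+\delta\tau_j^{(2\alpha-1)H}(1-r)^{(\eta-1)H}\lesssim\delta\tau_j^{\alpha H-1}M_r(2\tau_j),
\end{equation}
where we used $(2\alpha-1)H=\alpha H-1+\gamma$.

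\emph{The coarsest scale.} Since $r<2\tau_J$, the first bound in \eqref{Lambda} gives
\[
|T_J|\lesssim\delta\tau_J^{\alpha H-1}(1-r)^{(\eta-1)H}\le\delta\tau_J^{\alpha H-1}M_r(\tau_J).
\]
Adding this to \eqref{finest} and \eqref{middle}, we obtain
\[
|T|\lesssim\sum_{j\ge0:\ 2^j\delta\le1}\delta\,(2^j\delta)^{\alpha H-1}M_r(2^{j+2}\delta).
\]
By \eqref{intM}, the integral of the right-hand side in $r$ is at most $N\delta\sum_{2^j\delta\le1}(2^j\delta)^{\rho-1}\lesssim\mathsf r_n$.
\end{proof}

A similar argument controls the high frequencies of the drift along the solution.

\begin{lemma}\label{lem:quadsol}
Let $X=Y+\psi$ be a solution of \eqref{sde}. If $\alpha\ge0$, let $f=b-\bar b$ and $\phi=\psi$. If $\alpha<0$, let $f=S_lb-\bar b$ and $\phi=\psi^{(l)}$, where $l\ge n$. Then
\[
\int_0^1\big|\E[f(X_r)\cdot G_r^\phi]\big|\,dr\le N\mathsf r_n .
\]
\end{lemma}

\begin{proof}
Put
\[
q(\tau):=\begin{cases}\delta^{\alpha^+H}\tau^{(\alpha\wedge0)H}&\text{if }\tau\le\delta,\\ \delta\tau^{\alpha H-1}&\text{if }\tau\ge\delta.\end{cases}
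\]
We use \eqref{high} and \eqref{heat} with $a=\alpha\wedge0$ and with $a=\alpha-1/H$. They show that, for $v$ comparable to $\tau^{2H}$,
\begin{equation}\label{qbound}
\|\cP_vf\|_{C^0}+\tau^H\|\nabla\cP_vf\|_{C^0}\lesssim q(\tau).
\end{equation}
Fix $r\in(0,1)$, let $\tau_j=2^{-j}r$, and put
\[
T_j:=\E\big[f(Y_r+\E^{r-\tau_j}\psi_r)\cdot\E(G_r^\phi|\G_{r,\tau_j})\big].
\]
We condition $T_0$ on $\G_{r,r}$, and both $T_j$ and $T_{j+1}$ on $\G_{r,\tau_{j+1}}$. Lemma \ref{lem:bridge}(i), \eqref{qbound}, \eqref{condreg} and Lemma \ref{lem:G} then give $|T_0|\lesssim q(r)M_r(r)$ and
\[
|T_{j+1}-T_j|\lesssim q(\tau_j)\Big(M_r(\tau_j)+\tau_j^{-H}\tau_j^{1+\alpha H}(1-r)^{(\eta-1)H}\Big)\lesssim q(\tau_j)M_r(\tau_j).
\]
If $\alpha\ne0$, then $f$ is bounded and continuous, so $T_j\to\E[f(X_r)\cdot G_r^\phi]$. Rounding each $\tau_j$ up to a power of two, we get
\begin{equation}\label{solbound}
|\E[f(X_r)\cdot G_r^\phi]|\lesssim\sum_{i\ge0}q(2^{-i})M_r(2^{-i}).
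\end{equation}

If $\alpha=0$, keep $X_r$ and $G_r^\phi$ fixed. The argument above bounds $\E[(\varphi-S_n\varphi)(X_r)\cdot G_r^\phi]$ by $\|\varphi\|_{C^0}$ times the right-hand side of \eqref{solbound}, for every bounded continuous $\varphi$. This expectation is the integral of $\varphi$ against a finite vector measure. The bound therefore extends to bounded Borel $\varphi$, and \eqref{solbound} holds in this case too.

Finally, by \eqref{intM}, the integral of \eqref{solbound} in $r$ is at most a constant times
\[
\delta\sum_{2^{-i}\ge\delta}2^{-i(\rho-1)}+\delta^{\alpha^+H}\sum_{2^{-i}<\delta}2^{-i(\rho-\alpha^+H)}\lesssim\mathsf r_n+\delta^\rho\lesssim\mathsf r_n .
\]
The second sum converges because $\rho-\alpha^+H$ is at least $1-H$ when $\alpha\ge0$, and equals $\gamma+\alpha H>0$ when $\alpha<0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
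We may assume that $\vn g_\eta\le1$. Suppose first that $g$ is smooth with bounded derivatives, so that $(\bar b,g)$ is regular for $\bar b=S_nb$. Put $u_0=\E u(0,\E^0Y)$. This number does not depend on the probability space. By \eqref{talay} with $\beta_r=b^n(X^n_{\kappa_n(r)})$ and Lemma \ref{lem:quadscheme},
\[
|\E g(X_1^n)-u_0|\lesssim\mathsf r_n .
\]
If $\alpha\ge0$, then \eqref{talay} with $\beta_r=b(X_r)$ and Lemma \ref{lem:quadsol} give $|\E g(X_1)-u_0|\lesssim\mathsf r_n$. If $\alpha<0$, we take $\beta_r=S_lb(X_r)$ instead and obtain
\[
|\E g(Y_1+\psi_1^{(l)})-u_0|\lesssim\mathsf r_n+\int_0^1(1-r)^{(\eta-1)H}\,\E\big|\bar b(Y_r+\psi_r)-\bar b(Y_r+\psi_r^{(l)})\big|\,dr .
\]
As $l\to\infty$, the integral tends to zero by dominated convergence. Also $\psi_1^{(l)}\to\psi_1$ in $L_1$, since the proof of Lemma \ref{lem:apriori} shows that this sequence is bounded in $L_2$. As $g$ is Lipschitz, we again get $|\E g(X_1)-u_0|\lesssim\mathsf r_n$. This proves the theorem for smooth $g$.

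If $g$ is only continuous, we apply the result to $\cP_vg$, which satisfies $\vn{\cP_vg}_\eta\le1$, and let $v\to0$. This covers every $\eta>0$. For $\eta=0$ it covers all bounded continuous functions, and hence gives $d_{\rm TV}(\mu_{X_1},\mu_{X_1^n})\lesssim\mathsf r_n$. A Borel function with $\vn g_0\le1$ is the sum of $\cP_1g$ and a function bounded by $N$, so the bound holds for it as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Superscripts $1$ and $2$ denote coordinates.

Suppose first that $\rho\ge1$. Then $\alpha>0$ and $b^n=b$. For $b(x)=(0,\cos x_1,0,\dots,0)$ and $g(x)=x_2$ we have
\[
\E g(X_1^n)-\E g(X_1)=\int_0^1\big(e^{-\kappa_n(t)^{2H}/2}-e^{-t^{2H}/2}\big)\,dt\ge c/n .
\]

Now let $\rho<1$, and let $b^n=\nu_n*b$, where $\nu_n$ has total variation at most $M$. This includes both cases of \eqref{scheme}. For a constant $L\ge1$ to be chosen, put
\[
\lambda=Ln^H,\qquad\eps=\lambda^{1-\alpha-1/H}=\lambda^{-\gamma/H},\qquad b(x)=\lambda^{-\alpha}(\cos\lambda x_1,\sin\lambda x_1,0,\dots,0).
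\]
The norm $\|b\|_{C^\alpha}$ is bounded uniformly in $\lambda\ge1$. Since $\rho<1$, we have $0<\gamma<1$. Hence $\eps\to0$ and $\delta=o(\eps)$ as $n\to\infty$. We show that the phase $\lambda X^1_t$ has a bias of order $\eps$, and that the scheme misses most of it.

\emph{The solution.} Let $T=|\log\eps|^{1/H}$ and $t_*=T\lambda^{-1/H}=T\eps^{1/\gamma}$, so that $t_*=o(\eps)$. Fix $t\in[t_*,1]$. For $s\in[t-t_*,t]$ put $\vartheta_s=\lambda(X^1_{t-t_*}+B^1_s-B^1_{t-t_*})$. Then
\[
\lambda X^1_s-\vartheta_s=\lambda^{1-\alpha}\int_{t-t_*}^s\cos(\lambda X_r^1)\,dr,
\]
which is at most $\eps T$ in absolute value. By Taylor's formula,
\[
\sin(\lambda X_t^1)=\sin\vartheta_t+\frac{\lambda^{1-\alpha}}2\int_{t-t_*}^t\big(\cos(\vartheta_t-\vartheta_s)+\cos(\vartheta_t+\vartheta_s)\big)\,ds+O(\eps^2T^2).
\]
Given $\F_{t-t_*}$, both $\vartheta_t$ and $\vartheta_t+\vartheta_s$ are Gaussian. Since $K\ge0$, their conditional variances are at least $2c_1T^{2H}$, where $c_1=c_H^2/(4H)$. The corresponding terms therefore have expectation $O(e^{-c_1T^{2H}})=o(\eps)$. Also $\E\cos(\vartheta_t-\vartheta_s)=e^{-\lambda^2(t-s)^{2H}/2}$. It follows that, uniformly in $t\in[t_*,1]$,
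\begin{equation}\label{biasX}
\E\sin(\lambda X_t^1)=(c_0+o(1))\,\eps,\qquad c_0:=\frac12\int_0^\infty e^{-s^{2H}/2}\,ds>0 .
\end{equation}

\emph{The scheme.} Let $t=j\delta$ be a grid point and write $X^{n,1}=B^1+\phi$. For $1\le p\le j$, the variables $\phi_{t-(p-1)\delta}$ and $\phi_{t-p\delta}$ are $\F_{t-p\delta}$-measurable and differ by at most $M\lambda^{-\alpha}\delta$. Conditioning on $\F_{t-p\delta}$ gives
\[
\Big|\E\Big[e^{\mathrm i\lambda B_t^1}\big(e^{\mathrm i\lambda\phi_{t-(p-1)\delta}}-e^{\mathrm i\lambda\phi_{t-p\delta}}\big)\Big]\Big|\le M\lambda^{1-\alpha}\delta\,e^{-c_1L^2p^{2H}}.
\]
We sum over $p$ and use $\lambda^{1-\alpha}\delta=L^{1/H}\eps$. This yields
\begin{equation}\label{biasXn}
|\E e^{\mathrm i\lambda X_{j\delta}^{n,1}}|\le e^{-L^2j^{2H}/2}+MQ(L)\,\eps,\qquad Q(L):=L^{1/H}\sum_{p\ge1}e^{-c_1L^2p^{2H}}.
\end{equation}
Since $Q(L)\to0$ as $L\to\infty$, we can fix $L$ such that $(M+M^2)Q(L)\le c_0/2$.

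\emph{Conclusion.} If $\eta<\alpha$, take $g(x)=\lambda^{-\eta}\sin\lambda x_1$, which satisfies $\vn g_\eta\le2$. By \eqref{biasX} and \eqref{biasXn} at time $1$, the weak error is at least $(c_0/2-o(1))\lambda^{-\eta}\eps$. This is of order $n^{-\gamma-\eta H}=n^{-\rho}$.

If $\eta\ge\alpha$, take $g(x)=x_2$. By \eqref{biasX} and $t_*=o(\eps)$ we have $\E X_1^2=(c_0+o(1))\lambda^{-\alpha}\eps$. The second component of $b^n(x)$ is $\lambda^{-\alpha}\operatorname{Im}(a_ne^{\mathrm i\lambda x_1})$ for some $a_n\in\mathbb C$ with $|a_n|\le M$. So \eqref{biasXn} gives
\[
|\E X_1^{n,2}|\le M\lambda^{-\alpha}\Big(\delta\sum_{j\ge0}e^{-L^2j^{2H}/2}+MQ(L)\,\eps\Big)\le(c_0/2+o(1))\,\lambda^{-\alpha}\eps .
\]
The weak error is thus at least $(c_0/2-o(1))\lambda^{-\alpha}\eps$, which is of order $n^{-\gamma-\alpha H}=n^{-\rho}$.
\end{proof}

\end{document}
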